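\documentclass[11pt]{article}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Batyrev--Borisov models of gCICY threefolds:\\ $[d,2-d]$~blocks and the non-Gorenstein obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

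\begin{abstract}
We ask which generalized complete intersection Calabi--Yau (gCICY) threefolds of codimension $(1,1)$ can be carried by flops and deformations to the complete intersection of a nef partition.
Kanazawa showed that this is possible for 17 of the 18 configurations with a $[3,-1]$~block.
We prove that it is impossible for the last one, whose Hodge numbers are $(2,46)$, in any toric variety of any dimension.

We also treat the $[d,2-d]$~blocks for all $d\ge4$, which make up the rest of codimension $(1,1)$.
For a general first equation, smooth threefolds occur in exactly 10 configurations when $d=4$, and in exactly 7 for each $d\ge5$.
All of these have Batyrev--Borisov models, and hence mirrors, with the possible exception of two configurations with $d=4$.
\end{abstract}

\tableofcontents

\section{Introduction}

In the gCICY construction of Anderson, Apruzzi, Gao, Gray and Lee \cite{AAGGL}, equations are imposed one after another, and a later equation need only exist on the zero locus of the earlier ones.
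The first case is codimension $(1,1)$: an ordinary equation $P$ defines a fourfold $M$ in a product of projective spaces, and the threefold is an anticanonical divisor of $M$ whose multidegree has a negative entry.
Such a configuration always has the form
\begin{equation}\label{eq:block}
X=\left[\begin{array}{c|cc}\PP^1&d&2-d\\ B&L&L+R\end{array}\right],
\qquad d\ge3,\qquad 2L+R=-K_B,
\end{equation}
where $B$ is a four-dimensional product of projective spaces and $L,R$ are nef.
Following \cite{KanII}, we speak of a \emph{$[d,2-d]$~block}.
These configurations were tabulated in \cite{AAGGL}, with smoothness left undetermined in some cases; see also \cite{CGW}.
Their equations are studied in \cite{GG,BH}, and gauged linear sigma models for gCICYs are given in \cite{AGSZ}.

One would like to know whether Batyrev--Borisov duality \cite{BB,BB2} provides mirrors for these threefolds.
We call a Calabi--Yau threefold a \emph{Batyrev--Borisov threefold} if it is a general complete intersection of a nef partition, taken in a maximal projective crepant partial desingularization of the Gorenstein toric Fano variety.
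Two Calabi--Yau threefolds are \emph{equivalent} if a chain of birational maps and smooth projective deformations of Calabi--Yau threefolds joins them.
We say that $X$ is \emph{of Batyrev--Borisov type} if it is equivalent to a Batyrev--Borisov threefold.
The dual nef partition then gives a mirror $Y$ with $h^{p,q}(Y)=h^{3-p,q}(X)$.

Kanazawa \cite{KanII} used a variation of GIT to show that 17 of the 18 configurations with $d=3$ are of Batyrev--Borisov type.
The remaining one is
\[
X_0=\left[\begin{array}{c|cc}\PP^1&3&-1\\ \PP^4&2&3\end{array}\right],\qquad (h^{1,1},h^{2,1})=(2,46).
\]
Its flop is a complete intersection in a toric eightfold with $\frac12(1,1,1,1,1)$ singularities, and he built its mirror by a separate construction \cite{KanI}.
The failure of this eightfold to be Gorenstein does not by itself exclude a Batyrev--Borisov model.
Indeed, $\PP(1,1,1,1,1,2)$ has the same singularity, yet its complete intersections of degrees $(3,4)$ are of Batyrev--Borisov type: those whose cubic omits the last variable come from a nef partition on the blowup of the singular point (cf.\ \cite{KKRS}).
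One might therefore hope that the result of \cite{KanII} holds for all 18 configurations.

Our main result is that it does not.
\emph{The threefold $X_0$ is not of Batyrev--Borisov type} (Theorem~\ref{thm:negative}).
No restriction is placed on the dimension or the Picard number of the toric variety, on toric divisors that miss the threefold, or on divisor classes that are not toric.
The proof has two parts.
Chern classes and logarithmic forms first determine the divisor that the toric boundary would cut on the threefold.
This forces every presentation to reduce birationally to the eightfold above, where a residue computation at one singular point gives a contradiction.

Our second result extends the positive part of \cite{KanII} from $d=3$ to all $d$.
Call a configuration \emph{linear} if $L$ is the hyperplane class of one factor of $B$; there are 7 of these for each $d$.
For $d\ge4$ and general $P$, the configurations that contain a smooth threefold are the linear ones and
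\begin{equation}\label{eq:sporadic}
X_a=\left[\begin{array}{c|cc}\PP^1&4&-2\\ \PP^2&1&2\\ \PP^2&1&2\end{array}\right],\quad
X_b=\left[\begin{array}{c|cc}\PP^1&4&-2\\ \PP^3&1&3\\ \PP^1&1&1\end{array}\right],\quad
X_c=\left[\begin{array}{c|cc}\PP^1&4&-2\\ \PP^2&1&2\\ \PP^1&1&1\\ \PP^1&0&2\end{array}\right]
\end{equation}
(Theorem~\ref{thm:classification}).
The linear configurations and $X_a$ are of Batyrev--Borisov type (Theorem~\ref{thm:positive}).
The question is thus settled for every $d\ne4$.
We do not decide it for $X_b$ and $X_c$, nor for special $P$ when $d\ge4$.
Table~\ref{tab:summary} collects the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|c|c}
$d$ & smooth configurations & Batyrev--Borisov type & not of this type & undecided\\ \midrule
$3$ & $18$ & $17$ (by \cite{KanII}) & $X_0$ & none\\
$4$ & $10$ & $8$ & & $X_b,\ X_c$\\
$\ge5$ & $7$ & $7$ & none & none
\end{tabular}
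\caption{gCICY threefolds of codimension $(1,1)$ with general first equation.}
\label{tab:summary}
\end{table}

A footnote in \cite{KanII} announces a paper on $[4,-2]$~blocks, in which a Grassmannian phase and a toric-join phase occur.
We have not seen that paper.
The announcement suggested the join that we use for $X_a$, and our treatment of $d=4$ probably overlaps with it.
For Calabi--Yau linear sections of joins, see \cite{Inoue}.
That the infinite linear series contain only finitely many geometries was observed in \cite{AAGGL,BH}.

\paragraph{Conventions.}
The ground field is $\CC$.
Calabi--Yau threefolds are smooth, projective and connected, with trivial canonical bundle and $h^1(\OO)=0$.
The hyperplane class of the first $\PP^1$ in \eqref{eq:block} is $F$.
Those of the factors of $B$ are $H$ or $H_i$, and $T$ or $T_i$ for factors $\PP^1$.
We write $U_k$ for the space of binary forms of degree $k$.

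\section{\texorpdfstring{gCICYs with a $[d,2-d]$~block}{gCICYs with a [d,2-d] block}}

\subsection{Generalized sections}

\paragraph{Setting.}
Let $A$ be a five-dimensional product of projective spaces and let $M=Z(P)$ be a hypersurface of class $N_1$.
Suppose that $N_2=-K_A-N_1$ has a negative entry.
As in \cite{AAGGL,GG}, the restriction sequence gives
\begin{equation}\label{eq:kernel}
H^0(M,N_2)=\ker\bigl(H^1(A,N_2-N_1)\xrightarrow{\ P\ }H^1(A,N_2)\bigr).
\end{equation}
By the K\"unneth formula, this can be nonzero only if $N_2-N_1$ has exactly one negative entry, lying on a factor $\PP^1$.
Hence the configuration is of the form \eqref{eq:block}.
We always assume $L\ne0$, since otherwise a general $M$ is a disjoint union of copies of $B$.

On a factor $\PP^n$ of $B$, the degrees $(a,r)$ of $(L,R)$ satisfy $2a+r=n+1$.
The possible triples $(B,L,R)$ are therefore independent of $d$, and there are 18 of them \cite[Proposition~2.5]{KanII}.
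Let $B_1$ be the product of the factors with $a>0$ and write $B=B_1\times B_0$.
Then $M=M_1\times B_0$ with $M_1\subset\PP^1\times B_1$.
We expand $P=\sum_{i=0}^d f_iu^{d-i}v^i$ with $f_i\in H^0(B,L)$.

\begin{lemma}\label{lem:sections}
\begin{enumerate}
\item The anticanonical sections of $M$ correspond to the solutions $\ell_0,\ldots,\ell_{2d-4}\in H^0(B,R)$ of
\begin{equation}\label{eq:hankel}
\sum_{i=0}^d f_i\,\ell_{i+k}=0\qquad(0\le k\le d-4).
\end{equation}
\item An anticanonical section whose zero scheme is a smooth threefold defines a Calabi--Yau threefold.
For a given configuration, all those arising from general $P$ are deformation equivalent.
For $d=3$ this holds for all $P\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Serre duality on $\PP^1$, the map in \eqref{eq:kernel} is contraction with $P$ from $U_{2d-4}^\vee\otimes H^0(R)$ to $U_{d-4}^\vee\otimes H^0(L+R)$.
This is assertion 1.

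For assertion 2, the bundle $\OO_B(-L)$ is acyclic, because $1\le a\le n$ on some factor.
So $h^i(\OO_M)=\delta_{i0}$, and the sequence $0\to\omega_M\to\OO_M\to\OO_X\to0$ gives $h^i(\OO_X)=1,0,0,1$.
Over the open set of those $P$ for which \eqref{eq:kernel} has minimal dimension, the pairs consisting of $P$ and a section form a vector bundle.
The smooth threefolds are parametrized by an open, hence connected, subset of it.
For $d=3$ the system \eqref{eq:hankel} is empty, so the dimension is constant.
\end{proof}

\subsection{Vanishing}

The solution space of \eqref{eq:hankel} can only grow under specialization.
To prove that it is zero for general $P$, one example is therefore enough.

\begin{lemma}\label{lem:norelation}
Suppose that $m$ sections of $L$ satisfy no nonzero linear relation with coefficients in $H^0(B,R)$.
If $m=5$ and $d\ge4$, or if $m=4$ and $d\ge5$, then $H^0(M,-K_M)=0$ for general $P$.
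\end{lemma}

\begin{proof}
Put $I=\{0,\ldots,4\}$ if $d=4$, and $I=\{0,2,d-1,d\}$ if $d\ge5$.
Take the $f_i$ with $i\in I$ to be distinct members of the given collection, and the other $f_i$ to be zero.
Then \eqref{eq:hankel} gives $\ell_{i+k}=0$ for $i\in I$ and $0\le k\le d-4$.
These indices cover $\{0,\ldots,2d-4\}$.
\end{proof}

We will use the following consequence of the exactness of the Buchsbaum--Rim complex \cite[Theorem~A2.10]{Eis}.
\begin{quote}
(BR) If an $a\times(a+n)$ matrix of linear forms has rank $a$ at every point of $\PP^n$, then its kernel over the polynomial ring is generated by vectors of forms of degree $a$.
\end{quote}
A general matrix of this size satisfies the hypothesis.

\begin{lemma}\label{lem:vanishing}
Let $(B,L,R)$ be the triple of $X_a$ or of $X_b$.
If $d\ge5$ and $P$ is general, then $H^0(M,-K_M)=0$.
\end{lemma}

\begin{proof}
For $X_b$ we have $R=2H$.
Write $P=t_0P_0(x)+t_1P_1(x)$, where $P_0,P_1\in U_d$ depend linearly on $x\in\CC^4$.
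Then \eqref{eq:hankel} says that a vector of quadrics is killed by a $(2d-6)\times(2d-3)$ matrix of linear forms.
The rank drops at $x$ exactly when $\alpha P_0(x)+\beta P_1(x)=0$ for some nonzero $(\alpha,\beta)\in U_{d-4}^{\oplus2}$, that is, when $P_0(x)$ and $P_1(x)$ share a quartic factor.
Such pairs form a closed cone of codimension 4 in $U_d^{\oplus2}$, which meets a general four-dimensional subspace only at the origin.
By (BR), the kernel is generated in degree $2d-6>2$.

For $X_a$ we have $R=L=H_1+H_2$.
We start with $d=5$.
Let $x,x'$ be the coordinate vectors of the two planes.
Define the $f_i$ by $xx'^t+x'x^t=\sum_{i=0}^5f_i\phi_i$, where $\phi_0,\ldots,\phi_5$ is a basis of the symmetric matrices beginning with $E_{11}$, $E_{22}$, $E_{33}$, $E_{12}+E_{21}$.
A solution of \eqref{eq:hankel} is the sum of a solution symmetric in $x,x'$ and an antisymmetric one.

The $f_i$ are a basis of the symmetric sections of $L$.
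They satisfy no quadratic relation, since they map $B$ onto the cubic hypersurface of singular symmetric matrices.
By \eqref{eq:kernel}, the symmetric solutions therefore form the space $H^0(\PP^1,(\Sym^2\mathcal N)(-3))$, where $\mathcal N=\OO^{\oplus6}/\OO(-5)\cong\OO(1)^{\oplus5}$.
This space is zero.

The antisymmetric sections of $L$ are spanned by the entries of $w=x\times x'$.
The 18 products $f_iw_j$ span the 15-dimensional antisymmetric part of $H^0(2L)$.
So their only relations are $\sum_if_i\,(\phi_ic)\cdot w=0$ with $c\in\CC^3$.
An antisymmetric solution thus has $\ell_i=(\phi_ic)\cdot w$ and $\ell_{i+1}=(\phi_ic')\cdot w$ for $0\le i\le5$.
The equations $\phi_{i+1}c=\phi_ic'$ for $i=0,1,2$ give $c=c'=0$.

We now pass from $d\ge5$ to $d+1$.
Let $\mathcal F$ be the bundle on $\PP(H^0(L))=\PP^8$ with fiber $H^0(2L)/fH^0(L)$ at $[f]$; it has rank 27 and degree 9.
A general $P$ is a map $\gamma\colon\PP^1\to\PP^8$ of degree $d$, and \eqref{eq:kernel} equals $H^0(\gamma^*\mathcal F(2-d))$.
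By induction, every summand of $\gamma^*\mathcal F$ has degree at most $d-3$.
Some summand has smaller degree, since $9d<27(d-3)$.
Evaluation at a point $[f]$ of the curve therefore embeds $H^0(\gamma^*\mathcal F(3-d))$ as a proper subspace of the fiber.
Squares span $H^0(2L)$, so we can choose $f'$ prime to $f$ with $f'^2$ outside this subspace.

On the line through $[f]$ and $[f']$, the sections of $\mathcal F(-2)$ are the relations between $f$ and $f'$ with coefficients in $H^0(L)$, so they form a one-dimensional space.
A generator is given by the square of the line bundle $(\langle f,f'\rangle\otimes\OO)/\OO(-1)\cong\OO(1)$, and its value at $[f]$ is $f'^2$.
Attach this line to $\gamma$ at $[f]$.
On the resulting nodal curve, the twist of $\mathcal F$ by the line bundle of bidegree $(3-d,-2)$ has no sections.
Smoothing the map together with the line bundle, we obtain the claim for $d+1$ by semicontinuity.
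\end{proof}

\subsection{\texorpdfstring{Three $[4,-2]$~blocks}{Three [4,-2] blocks}}

Let $d=4$, and let $\lambda$ be the linear form vanishing at a given point of $\PP^1$; it spans $\OO(-F)\subset U_1\otimes\OO$.
We regard $P$ as a section of $U_4\otimes\OO_B(L)$.
On $M$ it factors uniquely as
\begin{equation}\label{eq:aux}
P=\lambda y,\qquad y\in U_3\otimes H^0(M,L-F).
\end{equation}
This is the analogue for quartics of the auxiliary variables of \cite{KanI,KanII}.
Five general $f_i$ have no common zero on $B$, so $y$ vanishes nowhere.

\begin{lemma}\label{lem:smooth}
For each configuration in \eqref{eq:sporadic} and general $P$, the system $|-K_M|$ has a smooth member.
\end{lemma}

\begin{proof}
For $X_a$ we have $-K_M=2(L-F)$, and the quadrics in $y$ have no base point.

For $X_b$, write $P=t_0P_0(x)+t_1P_1(x)$ as before.
Then $\mathcal Q=(U_4\otimes\OO)/\langle P_0,P_1\rangle$ is a bundle of rank 3 on $\PP^3$, and $\mathcal Q^\vee(2)$ is globally generated by (BR).
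Multiplication by $y$ induces a map $\OO(F)=(U_1\otimes\OO)/\langle\lambda\rangle\to\mathcal Q(L-F)$ on $M$.
This is a section $\sigma$ of $\mathcal Q(L-2F)$, which vanishes exactly where $U_1y=\langle P_0(x),P_1(x)\rangle$.
Each $\ell\in H^0(\mathcal Q^\vee(2))$ gives an anticanonical section $\langle\ell,\sigma\rangle$.

The section $\sigma$ is defined more generally on the smooth variety of all $([\lambda],[t],[P_0,P_1])$ with $P_0,P_1$ independent and $\lambda\mid t_0P_0+t_1P_1$.
There it is transverse to zero: we may take $t=[1:0]$, and varying $P_1$ alone keeps $y$ fixed and moves $\sigma$ in every direction of $\mathcal Q$.
Since $M$ is the preimage of a general $\PP^3\subset\PP(U_4^{\oplus2})$, Bertini's theorem shows that $\sigma$ is transverse to zero on $M$.
A general $\ell$ does not vanish on the curve $Z(\sigma)$, so $\langle\ell,\sigma\rangle$ has nonzero differential along it.
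Outside $Z(\sigma)$ these sections have no base point, and Bertini's theorem applies again.

For $X_c$, it suffices to show that $-K_{M_1}$ is globally generated.
Define $\mathcal Q$ and $\sigma$ in the same way, with $x\in\PP^2$.
The pairs that span a plane $U_1y$ have codimension 3 in $\PP(U_4^{\oplus2})$, so now $\sigma$ has no zero.
The $f_i$ span the annihilator of a $2\times3$ matrix of rank 2.
In suitable coordinates we therefore have
\[
P_0=x_0e_1+x_1e_2+x_2e_4,\qquad P_1=x_0e_2+x_1e_3+x_2e_5,
\]
where $e_1,\ldots,e_5$ is a general basis of $U_4$.
The sections
\[
x_2e_1^*-x_0e_4^*,\qquad x_2e_2^*-x_1e_4^*-x_0e_5^*,\qquad x_2e_3^*-x_1e_5^*
\]
of $\mathcal Q^\vee(1)$ pair with $\sigma$ to give sections of $-K_{M_1}$.
They generate $\mathcal Q^\vee(1)$ where $x_2\ne0$, and span $\langle e_4^*,e_5^*\rangle$ where $x_2=0$.
A base point would thus give $U_1y\subset\langle e_1,e_2,e_3\rangle$.
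The three-dimensional subspaces containing some $U_1y$ depend on at most $3+2<6$ parameters, so this does not happen for a general basis.
\end{proof}

\subsection{Classification}

\begin{lemma}\label{lem:linear}
In a linear configuration with $B_1=\PP^n$, let $d'\in\{0,\ldots,n-1\}$ be the residue of $d$ modulo $n$.
For general $P$, the fourfold $M$ is toric and is isomorphic to a general hypersurface of class $d'F+L$.
If $d'\le2$, then $-K_M$ is globally generated.
\end{lemma}

\begin{proof}
We have $M_1=\PP(\mathcal K)$ with $\mathcal K=\ker(\OO_{\PP^1}^{\oplus(n+1)}\to\OO(d))$.
The balanced bundle of rank $n$ and degree $-d$ has globally generated dual, so it is a subbundle of $\OO^{\oplus(n+1)}$.
Being balanced is an open condition, so $\mathcal K$ is balanced for general $P$.
Up to a twist it is $\OO^{\oplus(n-d')}\oplus\OO(-1)^{\oplus d'}$.
In the model of degree $d'$, the anticanonical class is the restriction of $(2-d')F+L+R$.
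\end{proof}

\begin{theorem}\label{thm:classification}
Let $d\ge4$ and let $P$ be general.
Then $|-K_M|$ has a smooth member if and only if the configuration is one of the 7 linear ones, or is $X_a$, $X_b$ or $X_c$.
\end{theorem}

\begin{proof}
Existence follows from Lemmas~\ref{lem:smooth} and~\ref{lem:linear}; the case $d'=3$ is a $[3,-1]$~block and is covered by \cite[Lemma~2.3]{KanII}.
We go through the 11 triples that are not linear.

For four of them, $R|_{B_1}=0$ and $h^0(L)\ge8$.
Here $(B_1,L)$ is $(\PP^3,2H)$, $(\PP^3\times\PP^1,2H+T)$, or $((\PP^1)^k,\sum T_i)$ with $k=3,4$.
Lemma~\ref{lem:norelation} applies to any five independent sections.
It also applies with $m=5$ to $(\PP^4,2H,H)$, since five general quadrics form a regular sequence.
For $(\PP^2\times(\PP^1)^2,H+T_1+T_2,H)$, six general sections give a $4\times6$ matrix of linear forms on $\PP^2$, and it applies by (BR).
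These six triples have no anticanonical section for any $d\ge4$.

Two triples have $B_1=(\PP^1)^2$, with $R|_{B_1}=0$ and $h^0(L)=4$.
Lemma~\ref{lem:norelation} excludes $d\ge5$.
For $d=4$ the five $f_i$ satisfy one constant relation, so $|-K_{M_1}|$ consists of a single curve $C$.
Every member of $|-K_M|$ is then $C\times B_0+M_1\times C'$ with $C'\in|-K_{B_0}|$, and is singular (cf.\ \cite{GG}).

The last three triples are those of \eqref{eq:sporadic}, and we must exclude $d\ge5$.
For $X_a$ and $X_b$ this is Lemma~\ref{lem:vanishing}.
For $X_c$ we have $R|_{B_1}=H$, and four general sections give a $2\times4$ matrix of linear forms on $\PP^2$.
By (BR), Lemma~\ref{lem:norelation} applies with $m=4$.
\end{proof}

\section{Toric phases and Batyrev--Borisov duality}

\begin{proposition}\label{prop:join}
Let $J\subset\PP^{16}$ be the join of the Segre varieties $\PP^2\times\PP^2\subset\PP^8$ and $(\PP^1)^3\subset\PP^7$.
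\begin{enumerate}
\item $J$ is a Gorenstein toric Fano eightfold with a nef partition into five hyperplane sections.
\item For general $P$, the threefold $X_a$ is deformation equivalent to a general linear section of $J$ of codimension 5.
Its Hodge numbers are $(h^{1,1},h^{2,1})=(4,34)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The affine cone over $J$ is the product of the two Segre cones, so $J$ is a normal toric variety with $6+6$ invariant prime divisors.
The first six form three pairs and the last six form two triples, each pair or triple being cut out by a Segre coordinate.
This proves assertion 1.

For assertion 2, by Lemma~\ref{lem:sections} we may take $X_a=\{Q(y)=0\}\subset M$ for a general quadratic form $Q$ on $U_3$.
The quadric $Q=0$ is $\PP^1\times\PP^1$.
So the cone over $J$ consists of the pairs $(x\otimes x',\lambda\otimes y)$ with $\lambda\in U_1$ and $Q(y)=0$, and \eqref{eq:aux} is a system of five linear equations on $J$.
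It has no solution on either Segre variety, because the $f_i$ have no common zero and a product of nonzero binary forms is nonzero.
The complement of the Segre varieties in $J$ is the locus $\{y\ne0,\ Q(y)=0\}$ in the total space of $U_3\otimes\OO(L-F)$ over $\PP^1\times B$.
There \eqref{eq:aux} cuts out the graph of $y$ over $X_a$.
Thus $X_a$ is a smooth linear section contained in the smooth locus of $J$, and it deforms to a general one.

A general hyperplane section of a normal projective variety of dimension at least 4 has the same class group \cite{RS}.
Hence $h^{1,1}=12-8=4$.
On $X_a$ the hyperplane class has cube $\deg J=36$, and each invariant divisor is pulled back from $\PP^1$ or $\PP^2$.
By adjunction, $3e(X_a)=-5\cdot36$, so $h^{2,1}=34$.
\end{proof}

\begin{theorem}\label{thm:positive}
Let $X$ be a smooth threefold with configuration \eqref{eq:block}, where $P$ is general if $d\ge4$.
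If the configuration is not $X_0$, $X_b$ or $X_c$, then $X$ is of Batyrev--Borisov type.
In particular, the dual nef partition gives a Calabi--Yau threefold $Y$ with $h^{p,q}(Y)=h^{3-p,q}(X)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sections} it is enough to treat one smooth member of each configuration.
For $d=3$ the claim is established in the proofs of \cite[Proposition~3.6 and Theorem~3.7]{KanII}.
For $d\ge4$, Theorem~\ref{thm:classification} and Proposition~\ref{prop:join} leave only the linear configurations.
If $d'=3$ in Lemma~\ref{lem:linear}, then $X$ also has a $[3,-1]$~block with $(B,L)=(\PP^4,H)$.
If $d'\le2$, then $M$ is a smooth projective toric fourfold with nef anticanonical class, and a general member of $|-K_M|$ is one of the hypersurfaces of \cite{Bat}.
Equivalent threefolds have the same Hodge numbers, so the last statement follows from \cite{BB2}.
\end{proof}

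\section{The non-Gorenstein case}

\subsection{The two phases and their deformations}

Let $X_{0,+}$ be a general member of the configuration $X_0$, let $X_{0,-}$ be its flop, and put $G=2H-F$.
We recall their invariants from \cite[Section~2]{KanI} and \cite[Section~3.1]{KanII}.
Both have $e=-88$ and $\Pic=H^2(X_{0,\pm},\ZZ)=\ZZ H\oplus\ZZ F$, and
\[
\begin{array}{c|cccc|c|c}
 &H^3&FH^2&F^2H&F^3&c_2&\text{nef cone}\\ \hline
X_{0,+}&7&6&0&0&4H^2+3FH&\langle F,H\rangle\\
X_{0,-}&7&6&0&-16&2H^2+GH+2FG&\langle H,G\rangle
\end{array}
\]
Here $H$ defines the flopping contraction, while $F$ and $G$ define fibrations of $X_{0,+}$ and $X_{0,-}$, respectively.

We need two results on smooth families of Calabi--Yau threefolds.
By Wilson \cite{Wilson}, the nef cone is locally constant unless some fiber contains a quasi-ruled surface $E$ over an elliptic curve; such a surface has $E^3=c_2\cdot E=0$.
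By Koll\'ar and Mori \cite[Theorem~11.10]{KM}, a flopping contraction of a fiber extends to the nearby fibers, and the flop exists over the base and commutes with base change.

\begin{lemma}\label{lem:types}
Let $X$ be equivalent to $X_{0,+}$.
Then $X$ is deformation equivalent to $X_{0,+}$ or to $X_{0,-}$, and has the corresponding nef cone.
Every effective class on $X$ is a sum of copies of $F$, $H$ and $G$.
\end{lemma}

\begin{proof}
Suppose first that $X$ is deformation equivalent to $X_{0,\pm}$.
The two cubic forms are
\[
(xH+yF)^3=x^2(7x+18y),\qquad (xH+yG)^3=x(7x^2+24xy+12y^2).
\]
Their rational zeros are spanned by $F$ and $18H-7F$, respectively by $G$, and $c_2$ takes the values $24$, $660$ and $36$ on these classes.
By Wilson's theorem the nef cone of $X$ is as in the table.

We claim that the birational contraction defined by $H$ is small.
A contracted prime divisor $E$ has $H^2E=0$, so $E=k(6H-7F)$ for an integer $k\ne0$.
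Since $HE^2=-252k^2\ne0$, its image is a curve.
On the preimage of a general hyperplane section, $E$ cuts a reduced union of contracted $(-2)$-curves.
By negative definiteness, one of them, $C$, has $-2\le E\cdot C<0$.
But $E\cdot C=-7k\,F\cdot C$ is divisible by 7, a contradiction.

So $X$ has a flop $X'$.
The claim holds on every fiber of a deformation, and hence $X'$ is deformation equivalent to $X_{0,\mp}$, compatibly with the classes $F,H,G$.
Let $aF+bG$ be effective.
Intersecting with $FH$ on the plus side and with $G^2$ on the minus side, we get $12b\ge0$ and $8a\ge0$.
The integral classes in this cone are sums of $F,H,G$.

A birational map between Calabi--Yau threefolds is an isomorphism in codimension 1.
The nef cones of $X$ and $X'$ cover the effective cone, so every Calabi--Yau threefold birational to $X$ is isomorphic to $X$ or $X'$.
The union of the two deformation classes is therefore closed under equivalence.
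\end{proof}

\subsection{The toric boundary}

\paragraph{Toric presentations.}
Let $V$ be a projective toric variety of dimension $n=r+3$ whose singular locus has codimension at least 4.
Denote its character lattice by $\Lambda$, its primitive ray generators by $v_\rho$, and its invariant prime divisors by $D_\rho$.
Let $E_1,\ldots,E_r$ be a partition of the rays such that each $L_j=\sum_{\rho\in E_j}D_\rho$ is Cartier and nef.
Then $L_j$ is globally generated, its polytope $\Delta_j$ is a lattice polytope containing $0$, and $0$ is interior to $\sum_j\Delta_j$.

Let $X$ be the zero locus of general sections $g_j\in H^0(V,L_j)$.
If $X$ is a Calabi--Yau threefold, we call these data a \emph{toric presentation} of $X$.
Every Batyrev--Borisov threefold has one \cite{Bat,BB}.
By Bertini's theorem, $X$ lies in the smooth locus of $V$ and is transverse to all torus orbits.
Thus $D=\sum_\rho D_\rho|_X$ is a reduced divisor with simple normal crossings.
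Let $\cR$ be the set of rays with $D_\rho\cap X\ne\emptyset$.
Let $\cD_j$ be the set of irreducible components of $L_j|_X=\sum_{\rho\in E_j}D_\rho|_X$, and let $\pi_j$ be the number of connected components of this divisor.

\begin{lemma}\label{lem:boundary}
For a toric presentation of $X$, we have the following.
\begin{enumerate}
\item $2c_2(X)=\sum_j\bigl(L_j^2-\sum_{S\in\cD_j}S^2\bigr)$ and $-3e(X)=\sum_j\bigl(L_j^3-\sum_{S\in\cD_j}S^3\bigr)$.
\item $\sum_j(|\cD_j|-\pi_j)\le h^{1,1}(X)+3$.
\item Suppose that $n$ is minimal among the toric presentations of threefolds deformation equivalent to $X$.
Then every $\cD_j$ is nonempty, and the map $\Lambda\to\ZZ^\cR$, $m\mapsto(\langle m,v_\rho\rangle)$, is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion 1 follows from $c(X)=\prod_\rho(1+D_\rho)/\prod_j(1+L_j)$, since the components of each $D_\rho|_X$ are disjoint.

For assertion 2, transversality gives the logarithmic conormal sequence
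\begin{equation}\label{eq:log}
0\longrightarrow\bigoplus_j\OO_X(-L_j)\longrightarrow\Lambda\otimes\OO_X\longrightarrow\Omega^1_X(\log D)\longrightarrow0.
\end{equation}
Since $H^1(\OO_X)=0$ and $L_j|_X$ is reduced, we have $h^1(\OO_X(-L_j))-h^0(\OO_X(-L_j))=\pi_j-1$.
Hence $h^0(\Omega_X^1(\log D))=n+\sum_j(\pi_j-1)=3+\sum_j\pi_j$.
By the residue sequence, this number is at least $\sum_j|\cD_j|-h^{1,1}(X)$.

For assertion 3, let $J=\{j\mid\cD_j=\emptyset\}$.
By \eqref{eq:log}, the kernel $K$ of $\Lambda_\CC\to H^0(\Omega^1_X(\log D))$ has dimension $|J|$.
As $H^0(\Omega^1_X)=0$, a logarithmic form is determined by its residues, so $K$ is also the kernel of $\Lambda_\CC\to\CC^\cR$.
It remains to show that $J$ is empty.

Suppose it is not.
For $j\in J$, the characters in $\Delta_j$ are regular on $X$, hence constant, so $\Delta_j\subset K$.
The toric variety $V_0$ of the polytope $\sum_{j\in J}\Delta_j$ thus has dimension at most $|J|$.
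The $g_j$ with $j\in J$ are pulled back from general sections of globally generated line bundles on $V_0$, and they have a common zero.
So $\dim V_0=|J|$, and their zero scheme is a finite reduced subset of the open torus.
Being connected, $X$ lies in one fiber $V'$ of $V\to V_0$, where it is the zero scheme of the remaining $g_j$.
The fan of $V'$ is a subfan of that of $V$, and the $E_j$ with $j\notin J$ partition its rays.
This gives a smaller toric presentation of a deformation of $X$, a contradiction.
\end{proof}

\subsection{Numerical restrictions}

\begin{proposition}\label{prop:plus}
No threefold deformation equivalent to $X_{0,+}$ has a toric presentation.
\end{proposition}

\begin{proof}
Suppose there is one.
Write each $S\in\cD_j$ as $wH+aF$, and call $w$ its weight.
Write $L_j|_X=W_jH+A_jF$.
By Lemma~\ref{lem:types}, we have $w\ge0$, $2a\ge-w$ and $A_j\ge0$.
If $w=0$, then $K_S$ is numerically trivial, so $2a=\chi(\OO_S)\le2$ and $S=F$.

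The classes $H^2$ and $FH$ are independent and $F^2=0$.
So Lemma~\ref{lem:boundary}(1) reads
\begin{equation}\label{eq:plus}
\sum_j\Bigl(W_j^2-\sum w^2\Bigr)=8,\qquad
\sum_j\Bigl(A_jW_j-\sum aw\Bigr)=3,\qquad 7p+18q=264,
\end{equation}
where the inner sums run over $\cD_j$ and
\[
p=\sum_j\Bigl(W_j^3-\sum w^3\Bigr),\qquad q=\sum_j\Bigl(A_jW_j^2-\sum aw^2\Bigr).
\]
Call $\cD_j$ \emph{large} if at least two of its members have positive weight.
Only large sets contribute to the first equation and to $p$.
Their positive weights must be among the following:
\[
\begin{array}{c|cccccc}
\text{weights}&(1,1)&(1,2)&(1,3)&(1,4)&(2,2)&(1,1,1)\\ \hline
W^2-\sum w^2&2&4&6&8&8&6\\
W^3-\sum w^3&6&18&36&60&48&24
\end{array}
\]
Hence $p\ge24$.
The third equation gives $p\equiv12\pmod{18}$, so $p\ge30$ and $q\le3$.

Put $\theta(w)=w(w-1)$, and let $m_j$ be the largest weight in a nonempty $\cD_j$.
By the second equation,
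\begin{equation}\label{eq:q}
q-3=\sum_j\Bigl(A_j\bigl(\theta(W_j)-\theta(m_j)\bigr)+\sum a\bigl(\theta(m_j)-\theta(w)\bigr)\Bigr).
\end{equation}
If $a<0$, then $w\ge2$, and so $w=m_j$ by the table.
Thus every term in \eqref{eq:q} is nonnegative.
All of them therefore vanish, and $p=30$.
The large sets have weights $(1,2),(1,1),(1,1)$, or else $(1,1,1),(1,1)$.

In a large set, the vanishing gives $A_j=0$, and then $a=0$ for every member.
Indeed, if $m_j=1$ all the $a$ are nonnegative, while if $m_j=2$ they vanish for the members of smaller weight.
So the large sets contain no member of weight zero and do not contribute to the second equation of \eqref{eq:plus}.
In a set with exactly one positive weight, a member of weight zero forces $m_j=1$, and contributes 1 to that equation.
Hence these sets together contain exactly three members of weight zero.

In both kinds of set, a member $S$ of positive weight meets every other member $S'$, since $HSS'>0$.
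So $\pi_j=1$ for all of them.
The large sets contribute 3 to $\sum_j(|\cD_j|-\pi_j)$, and the sets with one positive weight contribute 3 more.
This contradicts the bound 5 of Lemma~\ref{lem:boundary}(2).
\end{proof}

\begin{proposition}\label{prop:minus}
Let $X$ be deformation equivalent to $X_{0,-}$.
In any toric presentation of $X$, after renumbering, the sets $\cD_1,\ldots,\cD_5$ each consist of two surfaces, of classes
\[
(F,G),\quad(F,G),\quad(H,H),\quad(H,H),\quad(H,G),
\]
and every other $\cD_j$ has at most one member.
\end{proposition}

\begin{proof}
Write the class of each $S\in\cD_j$ as a sum of copies of $F,H,G$, and call the summands its \emph{letters}.
An \emph{edge}, respectively a \emph{triple}, is a set of two, respectively three, letters that belong to one $\cD_j$ but not all to one $S$.
Let $n_{FG},n_{HH},\ldots$ be the numbers of edges of each kind.
By Lemma~\ref{lem:boundary}(1), $c_2(X)$ is the sum of the products over all edges.

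The kernel of $\Sym^2\Pic(X)\to H^4(X,\QQ)$ is generated by $4H^2-8GH+9G^2=F^2-2FG+6G^2$.
So in $\Sym^2\Pic(X)$ the sum over the edges equals $2H^2+GH+2FG+k(F^2-2FG+6G^2)$ for an integer $k$.
Substituting $H=(F+G)/2$ and comparing coefficients, we obtain
\begin{equation}\label{eq:edges}
\begin{aligned}
4n_{FF}+2n_{FH}+n_{HH}&=2+4k,\\
2n_{FG}+n_{FH}+n_{GH}+n_{HH}&=7-4k,\\
4n_{GG}+2n_{GH}+n_{HH}&=4+24k.
\end{aligned}
\end{equation}
In particular $k\in\{0,1\}$ and $n_{HH}$ is even.
The products of three letters are
\begin{gather*}
F^3=-16,\qquad F^2H=G^3=0,\qquad G^2H=4,\qquad FH^2=6,\\
H^3=7,\qquad FG^2=GH^2=8,\qquad FGH=12,\qquad F^2G=16.
\end{gather*}
Let $\tau$ be the sum of these products over all triples.
In the formula for $-e(X)$, an edge $\{\alpha,\beta\}$ contributes $\alpha\beta(\alpha+\beta)$ and a triple contributes twice its product.
Hence
\begin{equation}\label{eq:euler}
88=12n_{GH}+14n_{HH}+24n_{FG}+6n_{FH}-32n_{FF}+2\tau .
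\end{equation}
If $n_{HH}=0$, then $n_{FH}$ is odd and $\tau$ is even, which contradicts \eqref{eq:euler} modulo 4.
So $n_{HH}\ge2$.

If $k=1$, then \eqref{eq:edges} gives $n_{HH}=2$, $n_{FG}=n_{FH}=0$ and $n_{FF}=1$.
Any further letter of the set $\cD_j$ containing this edge is joined to one of its ends, so $\cD_j$ has only letters $F$.
This is impossible, because $L_j|_X$ is nef and $F$ is not.

Therefore $k=0$.
Now \eqref{eq:edges} gives $n_{HH}=n_{FG}=2$ and $n_{GH}=1$, with no other edges, and \eqref{eq:euler} gives $\tau=0$.
Every triple contains an edge, so none is of the kind $FFF$, $FFH$ or $GGG$.
All other products are positive, so there are no triples.
Thus a set $\cD_j$ with more than one member has exactly two letters.
\end{proof}

\subsection{Reduction to ten variables}\label{sec:ten}

From now on, suppose that $X_0$ is of Batyrev--Borisov type.
By Lemma~\ref{lem:types} and Proposition~\ref{prop:plus}, some $X$ deformation equivalent to $X_{0,-}$ has a toric presentation.
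We choose one with $n$ minimal.

For $j\le5$ the two members of $\cD_j$ meet, so they lie on different divisors $D_\rho$.
By Lemma~\ref{lem:boundary}(3), we get $|\cR|=r+5=n+2$, and $\Gamma=\ZZ^\cR/\Lambda$ has rank 2.
The restriction map $\Gamma\to\Pic(X)$ is surjective, and its kernel is the torsion subgroup.

The torus orbits that meet $X$ form a smooth open toric subvariety of $V$ with rays $\cR$.
By \cite{Cox}, it is the quotient of an open set $\widehat V\subset\CC^\cR$ by $\GG=\operatorname{Hom}(\Gamma,\CC^*)$.
Let $z_\rho$ be the coordinates of $\CC^\cR$, and put $\mu_j=\prod_{\rho\in E_j\cap\cR}z_\rho$.
We name the coordinates so that
\[
\mu_1=uy_1,\quad\mu_2=vy_2,\quad\mu_3=x_1x_2,\quad\mu_4=x_3x_4,\quad\mu_5=x_0y_3,\quad\mu_j=z_j\ \ (j>5).
\]
Here $u,v$ have class $F$, the $x_i$ have class $H$, and the $y_i$ have class $G$.
The space $\cH_j=H^0(V,L_j)$ is spanned by the monomials $\mu_j\prod_{\rho\in\cR}z_\rho^{\langle m,v_\rho\rangle}$ with $m\in\Delta_j\cap\Lambda$.
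It contains $\mu_j$ and has no base point on $\widehat V$.
Because of the rays outside $\cR$, it need not contain all monomials of its degree.

\begin{lemma}\label{lem:irreducible}
\begin{enumerate}
\item For every $J\subset\{1,\ldots,r\}$, the set $Z_J=\{g_j=0\text{ for }j\in J\}\subset\CC^\cR$ is irreducible and meets $(\CC^*)^\cR$.
\item $\Gamma=\Pic(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show by induction that $Z_J^\circ=Z_J\cap(\CC^*)^\cR$ is irreducible.
Let $j\notin J$.
The morphism defined by $\cH_j$ on $Z_J^\circ$ has image of dimension at least 2.
Otherwise $|L_j|$ would contract $X$ to a point, whereas $\cD_j\ne\emptyset$.
By Bertini's irreducibility theorem \cite[Th\'eor\`eme~6.3]{Jou}, $Z^\circ_{J\cup\{j\}}$ is irreducible.

Suppose that on some component of $Z_J$ the set $I$ of identically vanishing coordinates is nonempty.
This component has codimension at most $|J|$.
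On the torus orbit where exactly these coordinates vanish, each $\cH_j$ is either zero or free of base points.
So at least $|I|$ of the $\cH_j$ are zero there, and for each of them $E_j$ meets $I$, since $\mu_j\in\cH_j$.
It follows that $|E_j\cap I|\le1$ for all $j$, and that $\cH_j$ vanishes on the orbit whenever equality holds.

Put $v_I=\sum_{\rho\in I}v_\rho$.
The monomial of $m\in\Delta_j\cap\Lambda$ has degree $\langle m,v_I\rangle+|E_j\cap I|$ in the variables of $I$.
So $v_I$ is nonnegative on every $\Delta_j$, and hence $v_I=0$.
The indicator function of $I$ then descends to a nonzero homomorphism $\beta\colon\Pic(X)\to\ZZ$.
But $2\beta(H)=\beta(F)+\beta(G)=|E_1\cap I|\le1$ with all terms nonnegative, so $\beta=0$.
This contradiction proves assertion 1.

For assertion 2, represent an element of the kernel by a Laurent monomial $\nu$.
Its divisor on $X$ is that of a rational function $\varphi$, and some power $\nu^k$ is a character of the torus of $V$.
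So $(\nu/\varphi)^k$ is constant on $Z^\circ_{\{1,\ldots,r\}}$.
By irreducibility $\nu/\varphi$ is constant there.
Hence $\nu$ is $\GG$-invariant, and its class in $\Gamma$ is zero.
\end{proof}

\paragraph{Elimination.}
Consider the endomorphism of $\CC^\cR$ that replaces $z_j$ by $g_j$ for $j>5$ and fixes the other ten coordinates.
It respects a positive grading, and it is the identity when $g_j=\mu_j$.
For general $g_j$ its linear part is therefore invertible, so it is an automorphism.
We fix general $g_6,\ldots,g_r$ and identify their zero locus with $\CC^{10}$, with coordinates $u,v,x,y$.
For reasons of degree, the other equations restrict to
\[
g_k=b_k(u,v;y)+q_k(x)\quad(1\le k\le4),\qquad g_5=g_5(x;y),
\]
where $b_k$ and $g_5$ are bilinear and $q_k$ is quadratic.
Let
\[
\mathcal A=\bigl(\CC^{10}\setminus(\{y=0\}\cup\{u=v=x=0\})\bigr)/\GG .
\]
This is the projective toric eightfold of \cite{KanI}.
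It is singular along $\Sigma=\{x=0\}\cong\PP^1\times\PP^2$.

\begin{lemma}\label{lem:free}
For general $g_1,\ldots,g_5$, their zero locus in $\mathcal A$ contains no base point of $\cH_5$.
In particular, $b_1,\ldots,b_4$ have no common zero on $\Sigma$.
\end{lemma}

\begin{proof}
Let $Z\subset\CC^{10}$ be the zero locus, so that $X=(Z\cap\widehat V)/\GG$.
An ample divisor on $V$ restricts to a class in the interior of $\langle H,G\rangle$.
Its sections have no common zero on $\widehat V$, while all polynomials of this degree vanish on $\{y=0\}$ and on $\{u=v=x=0\}$.
We obtain a morphism $X\to\mathcal A$.
Its image is closed, and by Lemma~\ref{lem:irreducible} it is dense in the zero locus.
Hence every point of the zero locus comes from $\widehat V$, where $\cH_5$ has no base point.
The last statement holds because $\cH_5$ vanishes on $\Sigma$.
\end{proof}

\subsection{The obstruction theorem}

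\begin{theorem}\label{thm:negative}
No smooth threefold with configuration
$\left[\begin{smallmatrix}\PP^1&3&-1\\ \PP^4&2&3\end{smallmatrix}\right]$
is of Batyrev--Borisov type.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sections}, all these threefolds are equivalent to $X_{0,+}$.
Assume the contrary, and keep the notation of Section~\ref{sec:ten}.
The properties of general $(g_1,\ldots,g_5)$ that we use hold on a Zariski-open set, so they survive small perturbations.

\emph{Choice of a point.}
The equations $uy_1=vy_2=0$ define a reduced chain of three lines in $\Sigma$.
Since $\mu_1\in\cH_1$ and $\mu_2\in\cH_2$, the curve $C=\{b_1=b_2=0\}$ is, for general $g_1,g_2$, connected and nodal of arithmetic genus zero.
So it has a component $C_0$ that contains at most one node.
Each of $b_3,b_4$ has a zero on $C_0$, and by Lemma~\ref{lem:free} they have none in common.
After exchanging $E_3$ and $E_4$ if necessary, we find a smooth point $p$ of $C$ with $b_3(p)=0$ and $b_4(p)\ne0$.

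Consider the fivefolds
\[
W=\{g_j=0\text{ for }j\ne4,5\}\subset V,\qquad W'=\{g_1=g_2=g_3=0\}\subset\mathcal A .
\]
By Lemma~\ref{lem:irreducible}, they are irreducible and birational.
The system $\cH_5$ defines a morphism $\psi$ on $W$, but on $W'$ it has the base point $p$.

\emph{The base point is isolated.}
By Lemma~\ref{lem:free}, the base locus of $\cH_5$ in $W'$ is disjoint from $\{g_4=0\}$.
So every curve in it is contracted by the morphism that $|2H|$ defines on $\mathcal A$.
This morphism has coordinates $x_ix_j$, $uy_i$, $vy_i$, and it is injective outside $\{u=v=0\}$.
As $p$ is not in that set, $p$ is an isolated base point.

\emph{Local coordinates.}
Set equal to 1 one of $u,v$ and one of the $y_i$, both nonzero at $p$.
This gives a chart $\CC^8/\{\pm1\}$ of $\mathcal A$, where $-1$ changes the sign of $x$.
Let $\widetilde W\subset\CC^8$ be an irreducible component of the preimage of $W'$.
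It contains $p$ and has degree at most 2 over $W'$.

The linear forms $g(x;y(p))$ with $g\in\cH_5$ do not all lie in $\langle x_1,x_2\rangle$.
Otherwise the base locus would contain the four-dimensional set $\{y=y(p),\ x_1=x_2=0\}\subset\CC^8$, in which three equations cannot isolate $p$.
After perturbing $g_5$, we may thus assume that $dx_1,dx_2,dg_5$ are independent at $p$.

Since $C$ is smooth at $p$, so is the sixfold $\{g_1=g_2=0\}\subset\CC^8$.
It has local coordinates $(x_1,x_2,g_5,\eta_1,\eta_2,\eta_3)$ centered at $p$, where $\eta_1$ is independent of $x$ and $\eta_2,\eta_3$ are linear forms in $x$.
On it, $dg_3(p)$ is a multiple of $d\eta_1$.
Now replace $g_3$ by $g_3+c\mu_3=g_3+cx_1x_2$ for small general $c$.
This does not move $p$, which is still an isolated base point.
It makes the Hessian of $g_3$ in $x_1,x_2$ nondegenerate.
By the Morse lemma with parameters, we can replace $x_1,x_2$ by analytic coordinates $\xi_1,\xi_2$ such that
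\begin{equation}\label{eq:morse}
g_3=\xi_1\xi_2-h(g_5,\eta_1,\eta_2,\eta_3).
\end{equation}

\emph{A divisor over $p$.}
The blowup of $\widetilde W$ in the ideal generated by $\cH_5$ is the closure of the graph of $\psi$.
Since $p$ is an isolated base point, the fiber over $p$ has dimension 4, and $\psi$ is injective on it.
On a resolution $W^\sharp$ of the blowup, there is thus a prime divisor $E^\sharp$ over $p$ with $\dim\psi(E^\sharp)=4$.
The map $W^\sharp\dashrightarrow W$ is defined at the generic point of $E^\sharp$, and $\psi$ is a morphism on $W$.
Hence $E^\sharp$ dominates a prime divisor $E\subset W$, with ramification index $\varepsilon\le2$.

\emph{Two estimates for a residue.}
Divide the invariant volume form on the torus of $V$ by the product of the Laurent polynomials $g_j/\mu_j$.
The result has divisor $-\sum_jZ(g_j)$ on $V$.
Let $\omega$ be its residue along $W$.
By Bertini's theorem $W$ is smooth in codimension 1, and $\omega$ has divisor $-Z(g_4)-Z(g_5)$.
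So $\omega$ does not vanish along $E$, and
\begin{equation}\label{eq:upper}
\operatorname{ord}_{E^\sharp}\omega\le\varepsilon-1\le1 .
\end{equation}

On the other hand, $\prod_j\mu_j=\prod_{\rho\in\cR}z_\rho$.
So the form on $V$ pulls back, up to a constant, to the contraction of $\bigwedge_\rho dz_\rho/(g_1\cdots g_r)$ with two vector fields generating the action of $\GG$.
The automorphism used in the elimination has constant Jacobian.
On $\widetilde W$, the form $\omega$ is therefore a constant multiple of the residue along $g_1=g_2=g_3=0$ of the standard volume form of $\CC^8$ divided by $g_1\cdots g_5$.
Since $g_4(p)\ne0$, equation \eqref{eq:morse} shows that, up to a unit,
\[
\omega=\eta_1\eta_2\eta_3\cdot
\frac{d\xi_1}{\xi_1}\wedge\frac{dg_5}{g_5}\wedge\frac{d\eta_1}{\eta_1}\wedge\frac{d\eta_2}{\eta_2}\wedge\frac{d\eta_3}{\eta_3}
\]
near $p$.
(On a branch where $\xi_1$ vanishes identically, we use $\xi_2$ instead.)
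A product of logarithmic differentials has at most a simple pole along $E^\sharp$, and each $\eta_i$ vanishes there.
Hence $\operatorname{ord}_{E^\sharp}\omega\ge2$, which contradicts \eqref{eq:upper}.
\end{proof}

Theorems~\ref{thm:positive} and~\ref{thm:negative} together give the following.

\begin{corollary}
Let $X$ be a smooth threefold with a $[d,2-d]$~block, where either $d=3$, or $d\ge5$ and $P$ is general.
Then $X$ is of Batyrev--Borisov type if and only if its configuration is not $X_0$.
\end{corollary}

For $d=3$, this says that the sufficient condition of \cite[Theorem~3.7]{KanII}, namely $a\mid r$ on every factor of $B$ with $a\ge2$, is also necessary.

\begin{remark}
Lemma~\ref{lem:boundary} holds for any toric presentation.
To apply it, however, we used the list of all minimal models and effective classes in Lemma~\ref{lem:types}.
We have no such list for $X_b$ and $X_c$, and these two configurations remain open.
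\end{remark}

\end{document}
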